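# Beyond-all-orders eigenvalues of the discrete nonlinear Schrödinger model for every next-nearest-neighbour coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitary waves of the discrete nonlinear Schrödinger lattice with spacing $\varepsilon\to0$ and an arbitrary ratio $\mu$ of next-nearest to nearest-neighbour coupling. Lustri, Aniceto and Kevrekidis formally derived the exponentially small translational eigenvalue for $\mu>-1/4$, with a numerically estimated Stokes multiplier. We determine the small eigenvalues rigorously for every real $\mu$. For $\mu>-1/4$ we prove their leading-order formula and show that the multiplier is nonzero, with modulus increasing in $\mu$. At $\mu=-1/4$ we obtain a different law, $|\lambda|\sim C\varepsilon^{-9/4}e^{-c/\sqrt\varepsilon}$, and identify both constants. For $\mu<-1/4$ we show that stable waves exist near the displaced band edge and carry two small eigenvalue pairs. Their exponents are the successive minima of an explicit Diophantine approximation problem.

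## 1. Introduction

The discrete nonlinear Schrödinger (DNLS) equation describes light in arrays of coupled waveguides. In a zigzag array, next-nearest-neighbour (NNN) coupling can be tuned against nearest-neighbour (NN) coupling [2], and solitary waves have been observed in such arrays [3].

A lattice has no continuous translation symmetry, so the translational eigenvalue of a soliton moves away from zero. In the NN model the displacement is exponentially small in the spacing [4]. Its prefactor was found by formal exponential asymptotics in [5, 6]. More recent work treats dark solitons [7] and tests the formulas in multiprecision arithmetic [8].

For the NNN model, Lustri, Aniceto and Kevrekidis [1] derived

$$|\lambda|\sim 2^{5/4}5^{1/2}\pi\beta^2|\Lambda(\mu)|^{1/2}\varepsilon^{-5/2}e^{-\beta\pi^2/(2\varepsilon)},\qquad \beta=\sqrt{1+4\mu}, \tag{1}$$

together with a first correction. Their derivation is formal, and the Stokes multiplier $\Lambda(\mu)$ is estimated by Borel–Padé approximation. The value $\mu=-1/4$ is excluded, and no localized waves are found for $\mu<-1/4$. The closest rigorous results we know are exponentially small upper bounds on the Peierls–Nabarro barrier for nonnegative couplings [9], and splitting formulas for planar maps [10, 11]. The stationary NNN equation defines a four-dimensional map.

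In this paper we treat all real $\mu$.

- For $\mu>-1/4$ we prove (1), with $|\Lambda(\mu)|$ given by a positive integral (Theorem 1).
- For $\mu=-1/4$ the continuum limit is the pure-quartic soliton [17]. We prove that $|\lambda|\sim C\varepsilon^{-9/4}e^{-c/\sqrt\varepsilon}$ with $C,c>0$ (Theorem 1).
- For $\mu<-1/4$ the frequency used in [1] lies inside the linear band. Just outside the band we find stable waves with two small eigenvalue pairs, and we obtain the sharp exponent of each (Theorem 2). For almost every such $\mu$, both have size $\exp(-\varepsilon^{-1/2+o(1)})$.

The main tool is positivity of the Fourier transform of the wave, which survives even when the interactions compete. We use the Fourier formulation of [9], a translation-invariant truncation like that of [12], and Fourier rearrangement [13]. Sign arguments for a Stokes constant appear for the Hénon map in [10]. The quadratic form in Section 6 resembles that of a phonon collision operator [14]. Arithmetic exponents are familiar from separatrix splitting under quasiperiodic forcing [15, 16], although here the second frequency is generated by the wave itself.

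Section 2 sets up the model. Sections 3 and 4 construct the waves for $\mu\ge-1/4$, and Section 5 calculates their eigenvalues. Section 6 treats $\mu<-1/4$, and Section 7 concludes.

## 2. Model Setup

We fix $\mu$ and let $\varepsilon\to0$ in

$$i\dot Q_n+\frac{Q_{n+1}-2Q_n+Q_{n-1}}{\varepsilon^2}+\mu\frac{Q_{n+2}-2Q_n+Q_{n-2}}{\varepsilon^2}+|Q_n|^2Q_n=0. \tag{2}$$

Constants $c,C>0$ are independent of $\varepsilon$. The dispersion relation is

$$\omega(k)=(1+4\mu)\sin^2k+(1-\cos k)^2 .$$

We seek $Q_n=e^{i\Omega t}q_n$ with $q$ real and $\Omega=1-\varepsilon^{-2}\min\omega$, at unit distance from the linear band. For $\mu\ge-1/4$ this is the choice $\Omega=1$ of [1]. There are three regimes, each with its own inverse width $\delta$.

- **Regime A** ($\mu>-1/4$). Here $\omega\sim\beta^2k^2$ as $k\to0$. Put $p=1$ and $\delta=\varepsilon/\beta$.
- **Regime B** ($\mu=-1/4$). Here $\omega\sim k^4/4$. Put $p=2$ and $\delta=\sqrt{2\varepsilon}$.
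- **Regime C** ($\mu<-1/4$). Here $\omega-\min\omega=4|\mu|(\cos k-\cos k_0)^2$, where $k_0=\arccos\frac1{4|\mu|}\in(0,\frac\pi2)$. Put $\delta=\varepsilon/(2\sqrt{|\mu|}\sin k_0)$.

### 2.1 Fourier formulation

Let $T=2\pi/\delta$ and $I=[-T/2,T/2]$. Write

$$q_n=\int_IF(\xi)e^{i\delta\xi(n-n_0)}\,d\xi,$$

with $F$ real, even and extended by zero. On-site waves have $n_0=0$ and $\sigma=1$. Inter-site waves have $n_0=1/2$ and $\sigma=-1$. The stationary equation is

$$mF=P_\sigma F^{*3}\ \text{ on } I,\qquad m(\xi)=1+\varepsilon^{-2}\big(\omega(\delta\xi)-\min\omega\big), \tag{3}$$

where $F^{*3}=F*F*F$ and $P_\sigma G=G+\sigma G(\cdot+T)+\sigma G(\cdot-T)$.

Set $\|v\|_H^2=\int_Im|v|^2$ and $\|v\|_{H^*}^2=\int_I|v|^2/m$. Since $\int_I1/m\le C$, the $H$ norm controls the $L^1$ and $L^2$ norms. Young's inequality gives

$$\|v_1*v_2*v_3\|_{L^2(\mathbb R)}\le C\|v_1\|_H\|v_2\|_H\|v_3\|_H. \tag{4}$$

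### 2.2 Linearization

Put $\mathcal Vv=P_\sigma(F*F*v)$, $\mathcal L_-=m-\mathcal V$ and $\mathcal L_+=m-3\mathcal V$. Perturbations proportional to $e^{\lambda t}$ satisfy $\mathcal L_-\mathcal L_+v=-\lambda^2v$. Both operators are described by the compact operator $K=m^{-1/2}\mathcal Vm^{-1/2}$.

If $F$, centred at the minima of $m$, converges in $H$, then **$K$ converges in operator norm**. Indeed, by (4), restricting $K$ to $\{m\le R\}$ changes it by $O(R^{-1/2})$. On that set its kernel converges uniformly, because convolution maps $L^2\times L^2$ continuously into the continuous functions vanishing at infinity.

In each regime the limit of $K$ will have a simple eigenvalue $1$, with even eigenfunction, and all other eigenvalues at most $1/3$. Since $\mathcal L_-F=0$, it follows that $\mathcal L_-\ge0$ with kernel spanned by $F$. On odd functions,

$$\mathcal B(v):=\langle\mathcal L_-^{-1}v,v\rangle\asymp\|v\|_{H^*}^2 .$$

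The odd eigenvalues $\nu=-\lambda^2$ below the essential spectrum, which starts at $1$, are the min–max values of

$$\langle\mathcal L_+v,v\rangle/\mathcal B(v). \tag{5}$$

We also use the criterion of [18]. If $\mathcal L_-$ is as above, $\mathcal L_+$ is invertible with exactly one negative eigenvalue, and $\langle\mathcal L_+^{-1}F,F\rangle<0$, then the wave is orbitally stable in $\ell^2$.

## 3. Leading-Order Solution

In Regimes A and B the limit of (3) is $m_0F_0=F_0^{*3}$ on $\mathbb R$, with $m_0=1+\xi^{2p}$. Equivalently, $U(x)=\int F_0e^{i\xi x}d\xi$ solves

$$(-1)^pU^{(2p)}+U=U^3 .$$

Let $K_0\ge0$ be the corresponding operator. It has eigenvalues $1$ and $1/3$, with eigenfunctions $m_0^{1/2}F_0$ and $m_0^{1/2}\xi F_0$.

For $p=1$ we have $U=\sqrt2\,\mathrm{sech}\,x$ and $F_0=2^{-1/2}\mathrm{sech}(\pi\xi/2)$. The eigenvalues of $K_0$ are the simple Pöschl–Teller values $2/(n(n+1))$, $n\ge1$.

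For $p=2$ we minimize $\mathcal R(v)=(\int v''^2+v^2)^2/\int v^4$. Replacing $\hat v$ by the symmetric decreasing rearrangement of $|\hat v|$ does not increase $\mathcal R$ [13]. A normalized, rearranged minimizing sequence obeys

$$\hat v\le C\min(|\xi|^{-1/2},|\xi|^{-5/2}).$$

By Helly's theorem a subsequence converges in $L^{4/3}$. The Hausdorff–Young inequality and Fatou's lemma then give a minimizer. We fix one such minimizer $U$, scaled to solve the equation.

The set $Z=\{F_0>0\}$ is open and symmetric, and $Z=Z+Z+Z$. Hence $Z+Z$ is an open subgroup of $\mathbb R$, and so $F_0>0$ everywhere.

The Pohozaev identities give $\int U^2=\frac78\int U^4=\frac78\mathcal R(U)$. Comparison with $e^{-2x^2/9}$ gives $\mathcal R(U)\le\frac32\sqrt{2\pi}\,(31/27)^2<5$. Therefore

$$\operatorname{tr}K_0=\frac1{2\pi}\int U^2\,dx\int\frac{d\xi}{1+\xi^4}<\frac{35}{16\sqrt2}<\frac53 .$$

For both values of $p$ we conclude that

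$$1\text{ and }1/3\text{ are simple eigenvalues of }K_0,\text{ and all others are below }1/3. \tag{6}$$

Scaling in the frequency gives, for the continuum operator,

$$\langle\mathcal L_+^{-1}U,U\rangle=-\Big(\frac12-\frac1{4p}\Big)\int U^2<0. \tag{7}$$

Finally, let $\rho$ be the half-width of the strip of analyticity of $U$. Then $0<\rho<\infty$ and

$$F_0(\xi)\sim c_p|\xi|^{p-1}e^{-\rho|\xi|}\quad(|\xi|\to\infty),\qquad c_1=\sqrt2,\quad c_2=\sqrt{120}. \tag{8}$$

For $p=1$ this is explicit, with $\rho=\pi/2$. For $p=2$ it is proved in Appendix A.

## 4. Borel Plane Analysis

The approximation $F\approx F_0$ fails when $k=\delta\xi$ is of order one, and these wavenumbers determine the eigenvalue.

### 4.1 The inner equation

Let $a(k)$ be the multiple of $k^{2p}/\omega(k)$ with $a(0)=1$. Then $m=1+\xi^{2p}/a(\delta\xi)$, and $|\log a|\le Ck^2$ on $[0,\pi]$. Let $\mathbb E$ denote the average over the simplex $\theta_i>0$, $\theta_1+\theta_2+\theta_3=1$, with density proportional to $(\theta_1\theta_2\theta_3)^{p-1}$. The inner equation is

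$$g(k)=a(k)\,\mathbb E\big[g(\theta_1k)g(\theta_2k)g(\theta_3k)\big],\qquad0\le k\le\pi. \tag{9}$$

For $p=1$ this is the Borel transform of the inner equation of [1], taken along the imaginary axis. We need it only halfway to the singularity at $k=2\pi$.

The right side of (9) preserves order. For large $M$ it maps the continuous functions with $e^{-Mk^2}\le g\le e^{Mk^2}$ into themselves. To see this, put $Y=1-\sum\theta_i^2>0$. Convexity gives

$$\log\mathbb Ee^{Mk^2Y}\ge Mk^2\,\mathbb EY,\qquad\log\mathbb Ee^{-Mk^2Y}\le\frac{k^2}{\pi^2}\log\mathbb Ee^{-M\pi^2Y},$$

and for large $M$ these bounds outweigh $\log a$.

Next choose $M'$ and $\vartheta<1$ so that

$$3a(k)e^{Mk^2}\,\mathbb E\big[\theta_1^{3/2}e^{-M'k(1-\theta_1)}\big]\le\vartheta\quad\text{on }[0,\pi]. \tag{10}$$

For small $k$ this holds for any $M'\ge0$, because $3\mathbb E\theta_1^{3/2}<3\mathbb E\theta_1=1$. For the remaining $k$ it holds when $M'$ is large.

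By (10), the map is a contraction in the supremum norm with weight $k^{-3/2}e^{-M'k}$. Iteration from $g\equiv1$ therefore converges to a positive solution $g=1+O(k^2)$. We define

$$J(\mu)=\int_{\substack{k_1+\dots+k_4=2\pi\\0<k_i<\pi}}\ \prod_{i=1}^4k_i^{p-1}g(k_i)\;dk_1\,dk_2\,dk_3>0. \tag{11}$$

### 4.2 Matching

We first solve (3) with $\sigma=0$. Write the solution as $\tilde F=F_0h$, with $h=0$ off $I$. The equation becomes

$$h(\xi)=\frac{m_0(\xi)}{m(\xi)}\,\mathbb E_\xi\big[h(\xi_1)h(\xi_2)h(\xi_3)\big],\qquad\xi\in I.$$

Here $\mathbb E_\xi$ averages over $\xi_1+\xi_2+\xi_3=\xi$ with probability density $\prod F_0(\xi_i)/(m_0F_0)(\xi)$.

By (8), as $|\xi|\to\infty$ the density of $\theta_i=\xi_i/\xi$ converges almost everywhere to that of $\mathbb E$. For $|\xi|\ge1$ it is dominated by $C\prod(1+|\theta_i|)^{p-1}e^{-\rho|\theta_i|}$. It therefore converges in $L^1$ with any polynomial weight. Also, $m_0/m$ lies between $1$ and $a(\delta\xi)$, and differs from $a(\delta\xi)$ by $O(|\xi|^{-2p})$.

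Put $h=G+r$ with $G=g(\delta|\xi|)\mathbf 1_I$. For even $r\in C(I)$ use the norm

$$\|r\|=\sup_I|r|/w,\qquad w=\delta^{3/2}(1+|\xi|)^{3/2}e^{M'\delta|\xi|}\le C .$$

The equation takes the form $r-\mathcal Ar=r_G+\mathcal N(r)$, where $r_G$ is the residual of $G$, the term $\mathcal N$ is at least quadratic, and

$$\mathcal Ar=3\frac{m_0}m\,\mathbb E_\xi\big[r(\xi_1)G(\xi_2)G(\xi_3)\big].$$

*The residual.* Since $|G-1|\le C\delta^2\xi^2$ on all of $\mathbb R$, we have $|r_G|\le C\delta^2(1+|\xi|)^2$. This makes $r_G/w$ small where $\delta|\xi|$ is small. Where $\delta|\xi|$ is bounded below, $r_G\to0$ uniformly by (9). Hence $\|r_G\|\to0$.

*The linear part.* By (10), there are $R$ and $\vartheta'<1$, independent of $\delta$, such that $|\mathcal Ar|\le\vartheta'\|r\|w$ for $|\xi|\ge R$.

Suppose that $\|r\|=1$ and $\|r-\mathcal Ar\|\to0$ along a sequence $\delta\to0$. Then $|r|/w$ eventually attains its maximum in $[-R,R]$. The functions

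$$\delta^{-3/2}\mathcal Ar=\frac{3\,(\delta^{-3/2}F_0r)*(F_0G)*(F_0G)}{mF_0}$$

are locally bounded and equicontinuous, because $\delta^{-3/2}|r|\le C(1+|\xi|)^{3/2}$ and $F_0G\to F_0$ in $L^2$. So a subsequence of $\delta^{-3/2}r$ converges locally uniformly to an even $r_\infty\ne0$. By dominated convergence, $F_0r_\infty$ lies in the kernel of the continuum operator $\mathcal L_+$. This contradicts (6).

Since $\mathcal A$ is compact, $1-\mathcal A$ is therefore invertible with uniformly bounded inverse.

*The nonlinear part.* We have $w\le C$ and $\mathbb E_\xi[(w\mathbf 1_I)(\xi_1)]\le Cw(\xi)$. Hence $\mathcal N$ has Lipschitz constant $O(\eta)$ on the ball of radius $\eta$.

The contraction principle gives a solution with $\|r\|\to0$. Thus

$$\tilde F(\xi)=F_0(\xi)\big(g(\delta|\xi|)+o(1)\big)\quad\text{uniformly on }I. \tag{12}$$

### 4.3 On-site and inter-site waves

Set $\mathcal U=\tilde F^{*4}(T)$ and change variables to $k_i=\delta\xi_i$. By (8) and (12), the integrand multiplied by $\delta^{4(p-1)}e^{\rho T}$ is bounded. It tends to $c_p^4\prod k_i^{p-1}g(k_i)$ if all $k_i>0$, and to zero if some $k_i<0$. Therefore

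$$\mathcal U\sim c_p^4\,J\,\delta^{1-4p}e^{-\rho T}. \tag{13}$$

For $\xi\in I$ we also have

$$\tilde F^{*3}(T-\xi)\le C(m_0F_0)(T-\xi)\le C\delta^{1-3p}e^{-\rho(T-\xi)}.$$

Since $m\asymp m_0$ on $I$, it follows that

$$\|\tilde F^{*3}(\cdot\pm T)\|_{H^*}^2\le C\delta^{2-4p}e^{-\rho T}=O(\delta\,\mathcal U).$$

Now take $\sigma=\pm1$. By (6) and the convergence of $K$, the linearization of (3) at $\tilde F$ is uniformly invertible from the even part of $H$ to that of $H^*$. The contraction principle and (4) give an exact even solution $F=\tilde F+u$ with $\|u\|_H^2=O(\delta\,\mathcal U)$.

In $F^{*4}(T)$, the term linear in $u$ is $4\langle u,\tilde F^{*3}(T-\cdot)\rangle$, and the higher terms are $O(\|u\|_H^2)$. Hence

$$F^{*4}(T)=\mathcal U\,(1+O(\delta)),\qquad\|F^{*3}(\cdot\pm T)\|_{H^*}^2=O(\delta\,\mathcal U). \tag{14}$$

## 5. Stability

### 5.1 Calculating the eigenvalue

The approximate translation mode is $v_0=\xi F$. From (3) and the identity $3F*F*(\xi F)=\xi F^{*3}$, we obtain

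$$\mathcal L_+v_0=\sigma T\big[F^{*3}(\cdot-T)-F^{*3}(\cdot+T)\big].$$

By symmetry of the four factors, $\int\xi F(\xi)F^{*3}(T-\xi)\,d\xi=\frac T4F^{*4}(T)$. Therefore

$$\langle\mathcal L_+v_0,v_0\rangle=\tfrac12\sigma T^2F^{*4}(T),\qquad\|\mathcal L_+v_0\|_{H^*}^2=O(\delta T^2\mathcal U). \tag{15}$$

We have $m^{1/2}v_0\to m_0^{1/2}\xi F_0$ in $L^2$. The convergence of $K$ then gives $\mathcal B(v_0)\to\mathcal M/(2\pi)$, where

$$\mathcal M=\big\langle\big((-1)^p\partial_x^{2p}+1-U^2\big)^{-1}U',\,U'\big\rangle_{L^2(\mathbb R)}>0 .$$

For $p=1$ the inverse applied to $U'$ is $-xU/2$, so $\mathcal M=1$.

By (6), $\langle\mathcal L_+y,y\rangle\ge c\|y\|_H^2$ for odd $y$ that are $\mathcal B$-orthogonal to $v_0$. So only the lowest min–max value of (5) can be small. For $v=v_0+y$ and small $\nu$, completing the square gives

$$\langle\mathcal L_+v,v\rangle-\nu\mathcal B(v)\ge\langle\mathcal L_+v_0,v_0\rangle-\nu\mathcal B(v_0)-C\|\mathcal L_+v_0\|_{H^*}^2 .$$

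The trial function $v_0$ gives the matching upper bound. By (14) and (15), the lowest value is

$$\nu=\frac{\sigma T^2\mathcal U}{2\mathcal B(v_0)}\,(1+O(\delta)).$$

If $\sigma=1$, then $\mathcal L_+$ is positive on odd functions. On even functions, (6), (7) and the convergence of $K$ verify the remaining conditions for orbital stability. Inserting (13), we have proved the following.

**Theorem 1.** *Let $\mu\ge-1/4$. For small $\varepsilon$, equation (2) has an on-site and an inter-site standing wave with $\sup_n|q_n-U(\delta(n-n_0))|\to0$. Each has exactly one pair of eigenvalues $\pm\lambda$ with odd eigenfunctions that tends to zero. It satisfies*

$$|\lambda|\sim4\pi^{3/2}J(\mu)^{1/2}\,(\beta/\varepsilon)^{5/2}\,e^{-\beta\pi^2/(2\varepsilon)}\qquad(\mu>-1/4),$$

$$|\lambda|\sim240\,\pi^{3/2}(J/\mathcal M)^{1/2}\,(2\varepsilon)^{-9/4}\,e^{-\pi\rho/\sqrt{2\varepsilon}}\qquad(\mu=-1/4),$$

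*where $J>0$ is given by (11). For the on-site wave the pair is imaginary, and the wave is orbitally stable. For the inter-site wave the pair is real.*

### 5.2 The Stokes multiplier

Theorem 1 shows that (1) holds with

$$|\Lambda(\mu)|=\tfrac{2\sqrt2}{5}\,\pi\beta J(\mu).$$

In Regime A, $a(k)=k^2/\big(\sin^2k+\beta^{-2}(1-\cos k)^2\big)$ increases strictly with $\mu$ for $0<k\le\pi$. The iteration for (9) preserves order, so $g$ is nondecreasing in $\mu$, and (9) then makes the increase strict.

Hence $|\Lambda(\mu)|$ is positive and strictly increasing on $(-1/4,\infty)$. This accounts for the trend computed in [1]. It also shows that no choice of $\mu>-1/4$ cancels the leading-order pinning.

## 6. Strongly Competing Interactions

We now consider Regime C with $\sigma=1$. Equation (3) reads $mF=F^{*3}$, with convolution on the circle $\mathbb T=\mathbb R/T\mathbb Z$. Put $\kappa=k_0/\delta$. Then

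$$m(\pm\kappa+t)\to1+t^2,\qquad m(\xi)\asymp1+\operatorname{dist}(\xi,\{\pm\kappa\})^2 .$$

In this section $U$, $F_0$ and $K_0$ refer to $p=1$, and $F_*=F_0/\sqrt3$.

### 6.1 The ground state

We minimize $\|F\|_H^4/F^{*4}(0)$ over transforms of real sequences. Since $\|q\|_4^4\le\|q\|_\infty^2\|q\|_2^2$, a normalized minimizing sequence has a nonzero weak limit after lattice translations. By the Brezis–Lieb lemma this limit is a minimizer.

Replacing $F$ by $|F|$ does not increase the quotient. After scaling we obtain an even solution $F\ge0$, for which $\|F\|_H^2$ equals the minimum. The subgroup argument of Section 3 gives $F>0$. We call any such solution an *on-site ground state*.

The trial function $F_*(\cdot-\kappa)+F_*(\cdot+\kappa)$ gives

$$\limsup\|F\|_H^2\le2\int(1+t^2)F_*^2\,dt. \tag{16}$$

The equation then yields $F\le C/m$. It also yields $\|F\|_\infty\le\|F\|_\infty\|F\|_1^2$, so $\|F\|_1\ge1$. Thus the mass of $F$ stays near $\pm\kappa$, and every weak limit of $F(\kappa+\cdot)$ is nonnegative and nonzero.

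The points $-\kappa$ and $\pm3\kappa$ are at distance at least $c/\delta$ from $\kappa$. So the inverse transform $\psi\in H^1$ of such a limit solves $-\psi''+\psi=3|\psi|^2\psi$. As $\psi(0)=\max|\psi|$, we must have $\psi=U/\sqrt3$. By (16) the convergence is strong in $H$, and by the equation

$$F(\pm\kappa+t)\to F_*(t)\quad\text{locally uniformly}. \tag{17}$$

In lattice variables, $q_n=\sqrt{8/3}\,\mathrm{sech}(\delta n)\cos(k_0n)+o(1)$.

On the two neighbourhoods of $\pm\kappa$, the operator $K$ converges in norm to

$$K_0\otimes\tfrac13\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

The limit has a simple eigenvalue $1$ and a double eigenvalue $1/3$, and all its other eigenvalues are smaller. The double eigenvalue corresponds to the odd functions

$$v(\pm\kappa+t)=(\pm\chi_1+\chi_2t)F_*(t), \tag{18}$$

which shift the carrier and the envelope. Hence at most two min–max values of (5) are small. We call the lowest two $\nu_2\le\nu_1$.

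Let $\Pi$ be the measure with density $\prod_{i=1}^4F(\xi_i)$ on $\xi_1+\dots+\xi_4=0$. For real odd $f$, the equation $mF=F^{*3}$ gives

$$\mathcal Q(f):=\langle\mathcal L_+(fF),fF\rangle=\int\big(f(\xi_1)^2+3f(\xi_1)f(\xi_2)\big)d\Pi=\frac14\int\Big(\sum_{i=1}^4f(\xi_i)\Big)^2d\Pi. \tag{19}$$

The small eigenvalues therefore measure how nearly additive a function on the circle can be.

### 6.2 Decay of the harmonics

Call $(W,\tau)\in\mathbb Z\times\mathbb R$ a *lift* of $\xi\in\mathbb T$ if $W\kappa+\tau=\xi$ in $\mathbb T$. Put

$$L=\log(1/\delta),\qquad N(W,\tau)=L|W|+\tfrac\pi2|\tau| .$$

Let $D(\xi)$ be the least value of $N$ over lifts with $W$ even. Let $d(\xi)+L$ be the least value over lifts with $W$ odd. The function $D$ is subadditive.

The lifts of $0$ with $W$ even form a lattice $\Gamma$ of covolume $2T$. Let $N_1\le N_2$ be its successive minima for the norm $N$, attained at independent vectors $\gamma_1,\gamma_2$. A nonzero vector of $\Gamma$ with $|W|\le4$ has $|\tau|\ge c/\delta$. Hence $N_1\ge6L$ for small $\delta$.

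We use the norm $\|\cdot\|_\cap=\|\cdot\|_1+\|\cdot\|_\infty$, which is submultiplicative under convolution. We claim that, for each $b_0\in(0,1)$,

$$\|e^{b_0d}F\|_\cap\le C. \tag{20}$$

Choose an integer $n_1>2/(1-b_0)$. Then choose $r_0\in(0,k_0/2)$ so small that

$$|W|\le2n_1+4\ \text{ and }\ \operatorname{dist}(Wk_0,2\pi\mathbb Z)\le(2n_1+4)r_0\quad\Longrightarrow\quad Wk_0\in2\pi\mathbb Z .$$

Let $S=\{\pm\kappa+t:|t|\le r_0/\delta\}$ and $A=F\mathbf 1_S$. Off $S$ we have $1/m\le C\delta^2$, so $F\le A+C\delta^2F^{*3}$. Since $\|F\|_\cap\le C$, iterating this inequality gives convergent series:

$$F\le\sum_{n\ge0}(C\delta^2)^nA^{*(2n+1)},\qquad mA\le\sum_{n\ge0}(C\delta^2)^nA^{*(2n+3)}. \tag{21}$$

In the $n$th term of the second series, a point $s\kappa+t\in S$ is a sum of $2n+3$ points $s_i\kappa+t_i\in S$, where $s,s_i=\pm1$. So $t=\sum t_i+W\kappa$ in $\mathbb T$, where $W$ is even, $|W|\le2n+4$ and $\operatorname{dist}(Wk_0,2\pi\mathbb Z)\le(2n+4)r_0$.

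For $n<n_1$, the choice of $r_0$ gives $D(t)\le\sum D(t_i)$. For $n\ge n_1$ we still have $D(t)\le\sum D(t_i)+(2n+4)L$.

Put $X(b)=\|e^{bD(t)}A\|_\cap$ for $0\le b\le b_0$. We split at $|t|=R$, using (17) inside and (21) outside. For each fixed $R$ and small $\delta$,

$$X\le C_0+\frac C{R^2}\Big[\sum_{n<n_1}(C\delta^2)^nX^{2n+3}+\delta^{-4b_0}\sum_{n\ge n_1}(C\delta^{2-2b_0})^nX^{2n+3}\Big].$$

The constant $C_0\ge X(0)$ can be chosen independently of $R$, because $D(t)\le\frac\pi2|t|$ and $F_*\le Ce^{-\pi|t|/2}$.

If $X\le2C_0$, the bracket is at most $(2C_0)^3+o(1)$. For large $R$ and then small $\delta$, this excludes $X=2C_0$. Continuity in $b$ gives $X(b_0)<2C_0$.

Finally, a sum $\xi$ of $2n+1$ points of $S$ has $d(\xi)\le\sum D(t_i)+2nL$. The first series in (21) now gives (20).

### 6.3 Upper bounds for the eigenvalues

For each $\xi$ choose a lift $\tilde\xi$ attaining $d(\xi)$, measurably and so that $\xi\mapsto\tilde\xi$ is odd almost everywhere. For $\chi\in\mathbb R^2$ put $f(\xi)=\chi\cdot\tilde\xi$. For $|t|\le1$ the chosen lift of $\kappa+t$ is $(1,t)$, so $\mathcal B(fF)\ge c|\chi|^2$.

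In (19) we have $\sum f(\xi_i)=\chi\cdot\gamma$, where $\gamma=\sum\tilde\xi_i\in\Gamma$. With $\Sigma=\sum d(\xi_i)$ we have $N(\gamma)\le\Sigma+4L$.

If $\chi\cdot\gamma\ne0$, then $\Sigma\ge N_1-4L\ge2L$. For $0<b<b_0$ it follows that

$$(\chi\cdot\gamma)^2\le9|\chi|^2\Sigma^2\le C|\chi|^2e^{-b(N_1-4L)}e^{b_0\Sigma}.$$

If $\chi\perp\gamma_1$, then $\chi\cdot\gamma\ne0$ forces $N(\gamma)\ge N_2$, and the same bound holds with $N_2$. By (20), $\int e^{b_0\Sigma}d\Pi\le C$. The min–max principle gives, for every $b\in(0,1)$,

$$\nu_i\le C_b\,e^{-b(N_i-4L)},\qquad i=1,2. \tag{22}$$

### 6.4 Lower bounds for the eigenvalues

Fix $\eta>0$ and a large $R$, and let $f$ be real and odd.

*Local structure of $f$.* On $L^2(-R,R)$ consider the form

$$\int\big(\varphi(t_1)+\varphi(t_2)-\varphi(t_3)-\varphi(t_4)\big)^2,$$

integrated over $t_1+t_2=t_3+t_4$, $|t_i|\le R$. Its operator is multiplication by a function with a positive lower bound, plus a compact operator. Mollification shows that its kernel consists of the affine functions. It is therefore coercive on their orthogonal complement.

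Let $\chi\cdot(1,t)$ be the orthogonal projection of $f(\kappa+t)$ onto the affine functions. Restricting (19) to two points near $\kappa$ and two near $-\kappa$, and using (17), we obtain

$$\int_{-R}^R\big|f(s\kappa+t)-\chi\cdot(s,t)\big|^2dt\le C_R\,\mathcal Q(f),\qquad s=\pm1. \tag{23}$$

*An inequality on trees.* Take a tree with $n$ vertices of degree four and $2n+2$ leaves. Give the leaves wavenumbers $\xi_i$ with sum zero. Each internal edge $e$ carries the sum $\xi_e$ of the leaves on one side of it. Let $\Pi'$ have density

$$\prod_{\text{leaves}}F(\xi_i)\prod_{\text{internal edges}}m(\xi_e)^{-1}.$$

Integrating out subtrees with $F^{*3}/m=F$ shows that the four wavenumbers entering any vertex have marginal $\Pi$. Since $f$ is odd, the sum of $f$ over the leaves equals the total of the $n$ vertex sums. The triangle inequality and (19) give

$$\int\Big(\sum_{\text{leaves}}f(\xi_i)\Big)^2d\Pi'\le4n^2\mathcal Q(f). \tag{24}$$

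*Choice of the tree.* Let $\gamma=(W,\tau)\in\Gamma\setminus\{0\}$. By symmetry assume $W\ge0$, and put $W'=\max(W,4)$. Start from a tree with $W'$ leaves, labelled by signs that sum to $W$. It has $W'/2-2$ internal edges.

Let $h\ge0$ be the least integer with $3^{-h}|\tau|\le R-1$. Expand one leaf into a complete ternary tree of depth $h$, splitting each sign $s$ into $(s,s,-s)$. Put $t_i^0=3^{-h}\tau$ on these $3^h$ leaves, and $t_i^0=0$ on the others. The resulting tree has $n\le CN(\gamma)$.

Now consider the configurations

$$\xi_i=s_i\kappa+t_i,\qquad t_i=t_i^0+x_i-x_{i-1},$$

where $x_0=x_{2n+2}=0$ and $x_1,\dots,x_{2n+1}\in[0,1]$. They satisfy $\sum(s_i,t_i)=\gamma$, and hence $\sum\xi_i=0$. They fill a set of volume one. On this set each $t_i$ lies in $[-R,R]$ and has marginal density at most one.

We bound the density of $\Pi'$ on this set, with constants independent of $R$ once $\delta$ is small.

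- Each leaf contributes at least $ce^{-\pi|t_i^0|/2}$, by (17).
- Each original internal edge contributes at least $c\delta^2$.
- For $1\le l\le h$ there are $3^{h-l}$ new internal edges with $3^l$ leaves below them. Their wavenumbers lie within $3^lR$ of $\pm\kappa$, so each contributes at least $c\,9^{-l}R^{-2}$.

The density is therefore at least

$$\exp\Big[-(W'-4)L-\tfrac\pi2|\tau|-CW'-C\,3^h\log R\Big].$$

Here $3^h\le1+3|\tau|/(R-1)$ and $W\le N(\gamma)/L$. Also, $W'\ne W$ only if $N(\gamma)\ge c/\delta$. For large $R$ and then small $\delta$, the density is thus at least $e^{4L-(1+\eta)N(\gamma)}$.

By (23), the mean of $\sum f(\xi_i)$ over our set differs from $\chi\cdot\gamma$ by at most $C_R\,n\sqrt{\mathcal Q(f)}$. We combine this with (24) and absorb the factor $C_Rn^2$ into the exponent. For small $\delta$ and all $\gamma\in\Gamma\setminus\{0\}$,

$$(\chi\cdot\gamma)^2\le e^{(1+2\eta)N(\gamma)-4L}\,\mathcal Q(f). \tag{25}$$

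*Application to the eigenfunctions.* Let $v=fF$ lie in the span of the eigenfunctions for $\nu_1$ and $\nu_2$. By (22), $\mathcal Q(f)=o(\|v\|_H^2)$. The convergence of $K$ then places $v$ within $o(\|v\|_H)$ of the family (18). With (23), this gives $|\chi|^2\ge c_R\mathcal B(v)$. In particular, $v\mapsto\chi$ is a linear bijection onto $\mathbb R^2$.

Choose $v$ so that $\chi$ is parallel to $\gamma_1$. Since $|\gamma_1|\ge1$, (25) gives

$$\nu_1\ge c_R\,e^{4L-(1+2\eta)N_1}.$$

Next let $v$ be the eigenfunction for $\nu_2$. Since $|\det(\gamma_1,\gamma_2)|\ge1$, we have $|\chi|\le N_2(|\chi\cdot\gamma_1|+|\chi\cdot\gamma_2|)$. Hence

$$\nu_2\ge c_R\,N_2^{-2}\,e^{4L-(1+2\eta)N_2}.$$

### 6.5 The exponents

The numbers $b<1$ and $\eta>0$ are arbitrary, and $N_i-4L\ge N_i/3$. The upper and lower bounds therefore give $\log\nu_i\sim-(N_i-4L)$.

In particular, $\mathcal L_+$ is positive on odd functions. On even functions the limit of $K$ has no eigenvalue $1/3$ and exactly one larger eigenvalue. Together with (7), this gives orbital stability.

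The vectors of $\Gamma$ are $(2j,\ell T-2j\kappa)$ with $j,\ell\in\mathbb Z$. Writing $E_i=N_i/2$, we have proved the following.

**Theorem 2.** *Let $\mu<-1/4$ and $\alpha=\frac1\pi\arccos\frac1{4|\mu|}$. Let $E_1\le E_2$ be the successive minima on $\mathbb Z^2$ of the norm*

$$E(j,\ell)=|j|\log\frac1\delta+\frac{\pi^2}{2\delta}\,|j\alpha-\ell| .$$

*On-site ground states exist, and for small $\varepsilon$ they are orbitally stable. Each has exactly two pairs of eigenvalues with odd eigenfunctions that tend to zero. These pairs are imaginary, with $|\lambda_1|\ge|\lambda_2|>0$, and*

$$\log|\lambda_i|\sim-\Big(E_i-2\log\frac1\delta\Big),\qquad i=1,2 .$$

No arithmetic condition on $\alpha$ is needed. The vector $(j,\ell)=(0,1)$ gives the exponent $\pi^2/(2\delta)$ of (1), but other vectors are now shorter. Minkowski's second theorem gives

$$\frac{\pi^2L}{2\delta}\le E_1E_2\le\frac{\pi^2L}{\delta},$$

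and we obtain the following cases.

- **Rational $\alpha$ with denominator $j_0$.** Here $E_1=j_0L$ and $E_2\sim\pi^2/(2j_0\delta)$. So $|\lambda_1|=\varepsilon^{j_0-2+o(1)}$ and $\log|\lambda_2|\sim-\pi^2/(2j_0\delta)$. For example, $\mu=-1/2$ has $j_0=3$.
- **Irrational $\alpha$.** Here $E_1/L\to\infty$, and hence $E_2=o(1/\delta)$. Both eigenvalues are smaller than every power of $\varepsilon$, yet larger than $e^{-c/\varepsilon}$ for every $c>0$.
- **Badly approximable $\alpha$.** The bound $|j\alpha-\ell|\ge c/|j|$ gives $E_1\ge c\sqrt{L/\delta}$. So $-\log|\lambda_i|\asymp\sqrt{\varepsilon^{-1}\log(1/\varepsilon)}$ for both $i$.
- **Almost every $\mu<-1/4$.** The bound $|j\alpha-\ell|\ge c_\eta|j|^{-1-\eta}$ holds for every $\eta>0$. So $-\log|\lambda_i|=\varepsilon^{-1/2+o(1)}$ for both $i$.

## 7. Conclusions and Future Directions

We have determined the pinning eigenvalues of the NNN lattice for every coupling ratio. The law (1) holds for all $\mu>-1/4$, with a multiplier that never vanishes. At $\mu=-1/4$ the exponent changes from order $\varepsilon^{-1}$ to order $\varepsilon^{-1/2}$. For $\mu<-1/4$ stable waves persist outside the displaced band, and their eigenvalues depend on the arithmetic of the carrier wavenumber.

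Some questions are not settled here. We have not proved the $O(\varepsilon)$ correction to (1) derived in [1]. The constants $J$, $\rho$ and $\mathcal M$ are defined exactly, but we have not evaluated them numerically. Theorem 2 gives exponents without prefactors. Finally, $\mu$ is fixed throughout, so the window $\mu+1/4=O(\varepsilon)$, where the three regimes meet, remains to be described.

## Appendix A. The singularity of the quartic soliton

We prove (8) for $p=2$.

**Analyticity.** The function $\mathcal J(x)=\sum_{j\le3}|U^{(j)}(x)|$ is bounded and square integrable, and it tends to zero at infinity. The equation $U''''+U=U^3$ continues $U$ to a strip in which $|U(x+iy)|\le C\mathcal J(x)$. For large $|x|$, this continuation and bound hold for $y$ in any prescribed bounded interval.

By the Paley–Wiener theorem, $V(w)=\int F_0e^{w\xi}d\xi$ converges in a maximal strip $|\operatorname{Re}w|<\rho$ with $\rho>0$. It satisfies

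$$V''''+V=V^3,\qquad V'V'''-\tfrac12V''^2=\tfrac14V^4-\tfrac12V^2 .$$

On $(0,\rho)$ we have $V'>0$, and $V(y)\to\infty$ as $y\to\rho$. The last statement is clear if $\rho=\infty$. If $\rho<\infty$ and $V$ were bounded, the differential equation would continue $V$ past $\rho$. This contradicts Landau's theorem that the Laplace transform of a positive function is singular at its abscissa of convergence.

**Real blow-up.** We use a reduction of Peletier–Troy type [19]. Put $(V')^{3/2}=V^{9/4}z(\tau)$ with $\tau=\log V$. The first integral becomes

$$z''+\tfrac72z'+\tfrac{45}{16}z=\tfrac38(1-2e^{-2\tau})z^{-5/3}.$$

For large $\tau$, the energy

$$\mathcal E=\tfrac12z'^2+\tfrac{45}{32}z^2+\tfrac9{16}(1-2e^{-2\tau})z^{-2/3}$$

obeys $\mathcal E'\le-\frac72z'^2+Ce^{-2\tau}\mathcal E$. So $\mathcal E$ is bounded, $z$ stays in a compact subset of $(0,\infty)$, and $z'\in L^2$.

As $z''$ and $z'''$ are bounded, $z'$ and $z''$ tend to zero. Hence $z^{8/3}\to2/15$, that is, $V'\sim(2/15)^{1/4}V^{3/2}$. It follows that $\rho<\infty$ and

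$$V(\rho-s)\sim c_2s^{-2}\quad(s\downarrow0),\qquad c_2=\sqrt{120}. \tag{26}$$

**Complex approach to $\rho$.** Integrating $V''''=V^3-V$ shows that (26) may be differentiated three times. The function $Y(\zeta)=s^2V(\rho-s\zeta)$ solves $Y''''+s^4Y=Y^3$. Its Cauchy data at $\zeta=1$ tend to those of $c_2\zeta^{-2}$.

By continuous dependence, $Y\to c_2\zeta^{-2}$ uniformly on the half circle $|\zeta|=1$, $\operatorname{Re}\zeta\ge0$. So (26) holds uniformly as $s\to0$ in $\operatorname{Re}s>0$.

**Absence of other singularities on the boundary line.** Fix $x\ne0$, and let $w=y+ix$ and $s=\rho-y$. Since $F_0$ is nonincreasing on $(0,\infty)$, integration by parts gives $|w||V(w)|\le yV(y)+O(1)$. Thus

$$\theta:=\limsup_{y\uparrow\rho}|V(w)|/V(y)<1 .$$

Integrating the differential equation four times in $y$ gives $\theta\le\theta^3$, so $\theta=0$. The same integrations give $V^{(j)}(w)=o(s^{-2-j})$ for $j\le3$.

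The Cauchy data of $s^2V(w+s\zeta)$ at $\zeta=0$ therefore tend to zero. For small $s$ this function is holomorphic in $|\zeta|<2$, so $\rho+ix$ is a regular point.

**Inversion.** For large $\xi$ take $y=\rho-1/\xi$ in

$$(1+\xi^4)F_0(\xi)e^{y\xi}=\frac1{2\pi}\int V(y+ix)^3e^{-ix\xi}\,dx .$$

Outside a fixed neighbourhood of $x=0$ the integral is $O(1)$, by the previous step and the bound by $\mathcal J$. Inside it, substitute $x=t/\xi$. By the complex form of (26) and dominated convergence, the right side is asymptotic to

$$\frac{c_2^3\xi^5}{2\pi}\int\frac{e^{-it}}{(1-it)^6}\,dt=\frac{c_2^3\xi^5}{120\,e}.$$

Since $e^{y\xi}=e^{\rho\xi-1}$ and $c_2^2=120$, this proves (8).
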